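# Positive and Covariant Spectral Functions from the Functional Renormalization Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct analytically continued flow equations for in-medium meson spectral functions that are finite, Lorentz invariant in the vacuum, and provably positive. A decaying Lorentz-invariant regulator added to the action is shown to be incompatible with causality. For proper-time flows with exponent $\gamma$, the meson loops are finite and positive exactly when $1<\gamma\le 3/2$, whereas the standard flow corresponds to $\gamma=5/2$. For the quark-meson model we prove a normalized spectral representation at any temperature, chemical potential and momentum at which the static response is stable. At zero chemical potential this condition holds automatically, and the result extends to a self-consistent flow, which has a unique solution. There the transverse $\rho$ and $a_1$ spectral functions are also positive and obey both Weinberg sum rules. The difference between the spectral functions of chiral partners is bounded by the square of the order parameter.

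## 1. Introduction

Lepton pairs leave a heavy-ion collision almost undisturbed and record the spectral properties of hot and dense QCD matter. To read chiral symmetry restoration from them, one needs the spectral functions of chiral partners in the medium. These determine production rates, so they must be non-negative, and their relation to order parameters rests on sum rules. A non-perturbative approximation need not respect either requirement.

The Functional Renormalization Group (FRG) gives access to real energies through an analytic continuation of its flow equations [2]. With this method Wambach et al. [1] computed the $\sigma$, $\pi$, $\rho$ and $a_1$ spectral functions and observed numerically that the partners degenerate at high temperature (see also [3]). Their three-dimensional regulator breaks Lorentz invariance and, as we show below, does not guarantee positivity.

Later work has addressed these points separately. Four-dimensional regulators restore Lorentz invariance but bring additional singularities [4]. Callan–Symanzik flows are invariant and causal but need counterterms [5,6], and no regulator combining these two properties with finiteness is known [5]. Roth and von Smekal showed that such a regulator would need an indefinite spectral density [7]. Self-consistent spectral functions have been computed in the vacuum [8,9]. The most complete calculation for the quark-meson model [9] assumes the absence of complex poles and tests this numerically. We know of no in-medium flow for these mesons for which the spectral representation has been proved.

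Here we give such a flow, within the vertex truncation of [1]. Sec. 2 excludes covariant additive regulators and introduces proper-time flows. Sec. 3 determines which of these are positive. The $\sigma$ and $\pi$ are treated in Sec. 4, including self-consistency, and the $\rho$ and $a_1$ in Sec. 5. All results are analytic.

## 2. Functional Renormalization Group and Causality

The effective average action obeys the Wetterich equation [10],

$$\partial_k\Gamma_k=\tfrac12\,\mathrm{Tr}\big\{\partial_kR_k\,(\Gamma_k^{(2)}+R_k)^{-1}\big\}. \tag{2.1}$$

In the local potential approximation (LPA), a real, field-independent, Lorentz-invariant regulator gives the propagator $G_M=1/(p^2+M^2+R(p^2))$. The curvature mass $M$ varies with the field. We therefore call $R$ causal if $G_M$ is holomorphic in $\mathrm{Re}\,p>0$ for every $M^2\ge0$. No positivity is assumed.

Suppose that $R$ is causal and vanishes for $p\to\infty$. Since $G_M=G_0/(1+M^2G_0)$, the function $G_0$ takes no negative real value. By the open mapping theorem it has no zero either. Hence $f=G_0^{-1/2}$ has positive real part in the half-plane and is real on the real axis. The Herglotz representation of such a function is

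$$f(p)=ap+\int_{[0,\infty)}\frac{p\,d\beta(t)}{p^2+t^2},\qquad d\beta\ge0,$$

and the decay of $R$ fixes $a=1$. For real $p$ it follows that

$$R(p^2)=(f+p)(f-p)\ \ge\ 2\int\frac{p^2\,d\beta(t)}{p^2+t^2}. \tag{2.2}$$

The right-hand side is non-negative and non-decreasing, so $R\to0$ forces $\beta=0$. *The only causal, Lorentz-invariant, decaying regulator is $R=0$.* For LPA propagators this proves the obstruction anticipated in [5] and excludes the indefinite regulators left open in [7].

We therefore regulate the spectrum of the fluctuation operator $H_k=-\partial^2+U_k''(\phi)$ itself, using the proper-time flows [11,12]

$$\partial_k\Gamma_k=\frac1k\,\mathrm{Tr}\left(\frac{k^2}{k^2+H_k}\right)^{\gamma}. \tag{2.3}$$

They preserve Euclidean and chiral symmetry. Their field-dependent part is finite precisely for $\gamma>1$, as the tadpole $\int d^4q\,(q^2+k^2+M^2)^{-\gamma-1}$ shows. They reproduce the one-loop action but are not exact flows [12].

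For fields that depend only on time, the spatial momentum integral can be done. Up to a constant, the flow per unit volume is

$$\frac{k^4}{6\pi^2}\mathrm{Tr}\,(-\partial_0^2+k^2+U_k'')^{-1}\quad(\gamma=\tfrac52),\qquad
-\frac{k^2}{4\pi^2}\mathrm{Tr}\log(-\partial_0^2+k^2+U_k'')\quad(\gamma=\tfrac32).$$

The first is Eq. (2.1) with the regulator of [1]. The second is Eq. (2.1) with a sharp cutoff on spatial momenta [13]. Such correspondences are familiar for the effective potential [11,12]. At $\vec p=0$, the choice $\gamma=3/2$ is thus an ordinary truncated Wetterich flow, and Eq. (2.3) is its covariant extension to $\vec p\ne0$.

The second variation of $\mathrm{Tr}f(H)$ contains the divided difference of $f'$ between two eigenvalues $\xi_1,\xi_2$, which equals $\int_0^1dx\,f''(x\xi_1+(1-x)\xi_2)$. Integrating over the spatial loop momentum gives

$$\partial_k\Gamma^{(2)}_{a,k}(p)=\sum_{ij}U_{aij}^2\,J_{ij}(p)+\text{tadpole},\qquad
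J_{ij}=N_\gamma\,k^{2\gamma-1}L_{\gamma+1/2}(p;E_i^2,E_j^2). \tag{2.4}$$

Here $U_{aij}=\partial_a\partial_i\partial_jU_k$ and $E_i^2=k^2+m_{i,k}^2$. The constants are positive, with $N_1=1/16\pi$, $N_{3/2}=1/4\pi^2$ and $N_{5/2}=1/3\pi^2$. The loop functions are

$$\begin{aligned}L_r(p;E_1^2,E_2^2)&=T\sum_{q_0}\int_0^1dx\,X^{-r},\\
X&=x(q_0^2+E_1^2)+(1-x)\big((q_0+p_0)^2+E_2^2\big)+x(1-x)\vec p^{\,2}.\end{aligned} \tag{2.5}$$

They decrease with $|\vec p|$. At $T=0$, a shift of $q_0$ shows that they depend only on $p^2=p_0^2+\vec p^{\,2}$.

## 3. Analytic continuation and positivity of the flow

We call a function of the Matsubara frequency *positive* if

$$f(p_0)=\int_{[0,\infty)}\frac{s\,d\alpha(s)}{s+p_0^2} \tag{3.1}$$

with a finite measure $\alpha\ge0$. An atom at $s=0$ contributes only at $p_0=0$. The retarded function is obtained by setting $p_0^2=-z^2$ with $z=\omega+i\epsilon$, and this continuation is unique [14].

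Three properties will be used. First, $f(p_0)\le f(0)$. Second, factorizing $s-z^2=(\sqrt s-z)(\sqrt s+z)$ gives

$$|s-z^2|\ge\epsilon|z|,\qquad |s-z^2|\ge s\epsilon/|z|, \tag{3.2}$$

so that the continued function is bounded by $f(0)|z|/\epsilon$. Third, a pointwise limit of positive functions is positive if it vanishes for $p_0\to\infty$. This follows from Helly's selection theorem on $[0,\infty]$, since mass at $s=\infty$ would add a constant.

At $\vec p=0$ the Matsubara sum yields, with $n_i=n_B(E_i)$,

$$L_2=\frac1{2E_1E_2}\left[\frac{(1+n_1+n_2)(E_1+E_2)}{(E_1+E_2)^2+p_0^2}+\frac{(n_1-n_2)(E_2-E_1)}{(E_2-E_1)^2+p_0^2}\right]. \tag{3.3}$$

This is positive. For $E_1=E_2$ the last term becomes an atom at $s=0$.

To reach $\vec p\ne0$, note that Eq. (2.5) implies

$$L_1(p;E_1^2,E_2^2)=\frac1\pi\int d^2q\;L_2\big(p_0,\vec0;\,E_1^2+\vec q^{\,2},\,E_2^2+(\vec p-\vec q)^2\big), \tag{3.4}$$

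$$L_2(p;E_1^2,E_2^2)=-\partial_\lambda L_1(p;E_1^2+\lambda,E_2^2+\lambda)\big|_{\lambda=0}. \tag{3.5}$$

In Eq. (3.4), $\vec p$ is placed in the plane of integration. Thus $L_1$ is an ordinary thermal loop in two space dimensions. It is positive, and for $\vec p\neq0$ its measure has a density. By Eq. (3.5), it suffices to show that this density decreases when both squared masses are raised by the same amount.

For $\omega>0$, Eqs. (3.3) and (3.4) give

$$\mathrm{Im}\,L_1=\int de\,d^2q\;w(e)\,\delta(e^2-\vec q^{\,2}-E_1^2)\,\delta\big((\omega-e)^2-(\vec p-\vec q)^2-E_2^2\big),$$

where $w(e)=|1+n_B(e)+n_B(\omega-e)|=w(\omega-e)$. On $0<e<\omega$ this weight is convex. For $e>\omega$ it equals $\int_{e-\omega}^e(-n_B')$, which is convex and decreasing because $-n_B'$ is. The interval $e<0$ follows by reflection.

We now introduce

$$S=\omega^2-\vec p^{\,2},\quad u=\frac{(S+E_1^2-E_2^2)^2}{4S}-E_1^2,\quad e_0=\frac{\omega(S+E_1^2-E_2^2)}{2S},\quad y=|\vec p|\sqrt{\frac uS}.$$

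The two mass shells intersect in a plane orthogonal to $(\omega,\vec p)$. The intersection is a circle for $S>0$ and a hyperbola for $S<0$, so that

$$\mathrm{Im}\,L_1=\begin{cases}\dfrac{\theta(u)}{4\sqrt S}\displaystyle\int_0^{2\pi}d\vartheta\;w(e_0+y\cos\vartheta),&S>0,\\[3mm]
\dfrac1{4\sqrt{-S}}\displaystyle\sum_\pm\int_{-\infty}^{\infty}d\vartheta\;w(e_0\pm y\cosh\vartheta),&S<0.\end{cases} \tag{3.6}$$

The common mass shift leaves $e_0$ fixed and sends $u\to u-\lambda$. On the mass shells $e$ never equals $0$ or $\omega$. Each connected curve therefore stays within one of the three intervals on which $w$ is convex.

For $S>0$ the shift lowers $y$. By convexity it lowers $w(e_0+y\cos\vartheta)+w(e_0-y\cos\vartheta)$, and it cannot raise $\theta(u)$. For $S<0$ the shift raises $y$. The two branches lie in $e>\omega$ and $e<0$ and move outwards, where $w$ is smaller. In both cases $\mathrm{Im}\,L_1$ decreases.

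The difference quotients in Eq. (3.5) are therefore positive. Their limit vanishes at large $p_0$, being bounded by Eq. (3.3). Hence $L_2$ is positive for all $T$, $\vec p$ and $E_1,E_2>0$. Positivity carries over to $1\le\gamma<3/2$ through

$$L_{\gamma+1/2}\ \propto\int_0^\infty d\lambda\,\lambda^{1/2-\gamma}L_2(p;E_1^2+\lambda,E_2^2+\lambda).$$

It fails for $\gamma>3/2$. For equal masses in the vacuum, the kernel is proportional to $\int_0^1dx\,[E^2-x(1-x)z^2]^{-\gamma}$. At $z=2E+i\epsilon$ this grows like $\epsilon^{1/2-\gamma}$, faster than Eq. (3.2) allows.

*The flow (2.3) is finite and has a positive kernel at all temperatures and momenta if and only if $1<\gamma\le3/2$.* We use $\gamma=3/2$ unless stated otherwise.

## 4. Sigma and Pion Spectral Functions in the Quark-Meson Model

As in [1], we take two quark flavors with a constant Yukawa coupling $h$ and the potential $U_k(\phi^2)-c\sigma$. The two-point functions are evaluated at the infrared minimum $\sigma_0$. With primes now denoting derivatives with respect to $\phi^2$,

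$$\begin{gathered}m_{\pi,k}^2=2U_k',\qquad m_{\sigma,k}^2=m_{\pi,k}^2+4\sigma_0^2U_k'',\qquad m_\psi=h\sigma_0,\\
U_{\sigma\pi\pi}=4\sigma_0U_k'',\qquad U_{\sigma\sigma\sigma}=12\sigma_0U_k''+8\sigma_0^3U_k'''.\end{gathered} \tag{4.1}$$

Our one assumption on the potential is that these quantities are continuous on $0\le k\le\Lambda$, with $E_\pi^2,E_\sigma^2\ge\Delta>0$. This excludes points with an exactly massless meson. We take $T>0$ whenever $\mu\neq0$.

At $p=0$, Eq. (2.4) is the flow of the curvature mass. It therefore integrates to

$$\Gamma_{a,k}(p)=m_{a,k}^2+p^2+\Pi_{a,k}(p)+\int_k^\Lambda dk'\sum_{ij}U_{aij}^2\,\big[J_{ij}(0)-J_{ij}(p)\big], \tag{4.2}$$

where we drop the superscript $(2)$ and $\Pi_{a,k}$ is the momentum-dependent quark contribution. Nothing below depends on which flow produced $U_k$. One may insert the potential of [1] and keep its phase diagram unchanged.

The quark loop needs a different treatment, because the Pauli factor is not convex. Since $h$ and $m_\psi$ do not run, this loop is a total $k$-derivative and only has to be regularized. We cut off the momentum $q_\perp$ transverse to $\vec p$. In the scalar channels this equals the chirally symmetric shift $m_\psi^2\to m_\psi^2+k^2$. The Dirac traces give

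$$\Pi_{a,k}(p)=4N_ch^2\int_{k<|q_\perp|<\Lambda}\frac{d^2q_\perp}{(2\pi)^2}\big[(p^2+\kappa_a)B(p)-\kappa_aB(0)\big], \tag{4.3}$$

with $\kappa_\pi=0$ and $\kappa_\sigma=4m_\psi^2$. Here $B$ is the scalar loop in one space dimension with fermionic frequencies and mass $M^2=m_\psi^2+q_\perp^2$. It depends only on $p^2$ in the vacuum. We will use only that $0\le\kappa_a\le4M^2$.

Explicitly, $B$ is the integral $\int dq/2\pi$ of Eq. (3.3) with $E_1^2=q^2+M^2$, $E_2^2=(q+|\vec p|)^2+M^2$ and $n_i\to-\bar n(E_i)$, where

$$\bar n(E)=\tfrac12\big[n_F(E-\mu)+n_F(E+\mu)\big].$$

This function decreases from $\bar n(0)=1/2$. So $B$ has the form (3.1) with a signed measure $\alpha_F$. The pair term is non-negative and supported on $s\ge\vec p^{\,2}+4M^2$. The scattering term is non-positive and supported on $s\le\vec p^{\,2}$. In the identity

$$(p^2+\kappa_a)B(p)=(\vec p^{\,2}+\kappa_a)B(0,\vec p)+\int\frac{p_0^2\,(s-\vec p^{\,2}-\kappa_a)\,d\alpha_F(s)}{s+p_0^2},$$

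the measure $(s-\vec p^{\,2}-\kappa_a)\,d\alpha_F$ is therefore non-negative on both supports.

By Sec. 3, each meson term $J(0,\vec p)-J(p)$ also equals $\int p_0^2\,d\alpha/(s+p_0^2)$ with $d\alpha\ge0$. Adding all contributions at $k=0$, we find for $p_0\ne0$

$$\Gamma_a(p)=\Gamma_a(0,\vec p)+p_0^2+\int\frac{p_0^2\,d\tau_a(s)}{s+p_0^2},\qquad d\tau_a\ge0,\quad\int\frac{d\tau_a}{1+s}<\infty. \tag{4.4}$$

As a function of $x=p_0^2$, this satisfies $\mathrm{Im}\,\Gamma_a/\mathrm{Im}\,x\ge1$ and has no non-real zero. It increases for $x>0$. Its only possible zero off the real energy axis is thus a single unstable mode, which requires $\Gamma_a(0,\vec p)<0$.

If $\Gamma_a(0,\vec p)>0$, Eq. (4.4) is the defining representation of a complete Bernstein function of $x$. The reciprocal of such a function is a Stieltjes function, that is, a constant plus $\int d\nu(s)/(s+x)$ with $d\nu\geq0$ [15, Theorem 7.3]. The limit $\Gamma_a/x\to1$ removes the constant and fixes the total weight. *Whenever the static two-point function is positive,*

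$$\frac1{\Gamma_a(z,\vec p)}=\int_0^\infty\frac{ds\,\rho_a(s,\vec p)}{s-z^2},\qquad\rho_a\ge0,\qquad\int_0^\infty ds\,\rho_a=1. \tag{4.5}$$

Here $\rho_a$ includes stable poles as delta functions. In the vacuum it depends only on $s-\vec p^{\,2}$. The sum rule is exact at finite $\Lambda$.

*At $\mu=0$ the static condition always holds.* Performing the $q$-integral first gives

$$B=T\sum_{q_0}\frac{M_1+M_2}{2M_1M_2}\,\frac1{\vec p^{\,2}+(M_1+M_2)^2},$$

with $M_1^2=q_0^2+M^2$ and $M_2^2=(q_0+p_0)^2+M^2$. The triangle inequality implies $(M_1+M_2)^2\ge p_0^2+4M^2\ge p_0^2+\kappa_a$. Hence $\Pi_{a,k}$ is non-decreasing in $|\vec p|$ at every $p_0$, and in particular $\Pi_{a,k}(0,\vec p)\ge0$. Since also $J(0,\vec p)\le J(0)$, we obtain $\Gamma_a(0,\vec p)\ge m_{a,0}^2+\vec p^{\,2}>0$.

The difference from [1] is visible in the decay $\sigma\to\pi\pi$ at rest. Suppose that $D_k=\partial_kE_\pi^2>0$, and fix $k$ by $\omega=2E_\pi$. Inserting Eq. (3.3) and $L_3=-\frac12\partial_\lambda L_2$ gives

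$$-\mathrm{Im}\,\Gamma_\sigma\big|_{\pi\pi}=\frac{1+2n_B(\omega/2)}{4\pi\omega}\times
\begin{cases}\dfrac32\,\dfrac{k^2U_{\sigma\pi\pi}^2}{D_k},&\gamma=3/2,\\[3mm]
\dfrac{d}{dE_\pi^2}\,\dfrac{k^4U_{\sigma\pi\pi}^2}{D_k},&\gamma=5/2.\end{cases} \tag{4.6}$$

The two agree for constant masses and couplings. The second, which is the flow of [1], gives a negative decay rate wherever the differentiated ratio decreases. Its termination at $k=\Lambda$ also adds a negative delta function.

We next feed the two-point functions back into the meson loops, at $\mu=0$ and any $T\ge0$. For this we use the endpoint $\gamma=1$, for which Eq. (4.2) is still finite. Its kernel is a loop at fixed transverse momentum $k$, as for the quarks, and it accepts full propagators:

$$\begin{aligned}J_{ij}(p)&=\frac k{4\pi}\,T\sum_{q_0}\int\frac{dq}{2\pi}\,G_{i,k}(q_0,q)\,G_{j,k}(q_0+p_0,q+|\vec p|),\\
G_{i,k}(q_0,q)&=1/\Gamma_{i,k}\big(q_0,\sqrt{q^2+k^2}\big).\end{aligned} \tag{4.7}$$

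Eqs. (4.2) and (4.7) form a closed nonlinear system for the full frequency and momentum dependence. The potential and the vertices remain those of the LPA.

Let $\Sigma_k$ denote the last term of Eq. (4.2). We iterate from $\Sigma=0$ and show that every iterate of $J$ is (i) positive and (ii) non-increasing in $|\vec p|$ at each $p_0$. Invariance of a class of analytic functions under iteration has been used in a similar way for dynamical mean-field theory [16].

If $\Sigma$ is zero or is built from kernels with these properties, then $\Sigma\ge0$ and

$$0<G_{i,k}\le(q_0^2+q^2+\Delta)^{-1}. \tag{4.8}$$

The argument leading to Eq. (4.5) shows that $G_{i,k}$ is positive in the sense of Eq. (3.1). The next $J$ is then a non-negative superposition of the loops (3.3), together with terms proportional to $G$ from atoms at $s=0$. This proves (i). Moreover, $G_{i,k}$ is even and non-increasing in $|q|$, by (ii) and the monotonicity of $\Pi_{a,k}$. The convolution of two such functions is again of this type, as one sees by writing them as superpositions of indicator functions of symmetric intervals. This proves (ii).

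For two non-negative self-energies, with $\|\cdot\|$ the supremum over momenta and channels,

$$|G-\tilde G|\le\|\Sigma_k-\tilde\Sigma_k\|\,(q_0^2+q^2+\Delta)^{-2}.$$

Hölder's inequality and Eq. (4.8) then bound the difference of the next iterates by $C\int_k^\Lambda dk'\,\|\Sigma_{k'}-\tilde\Sigma_{k'}\|$. The constant $C$ depends only on $T$, $\Delta$, $\Lambda$ and the vertices. The first iterate is bounded, so successive differences are of order $(C\Lambda)^n/n!$ and the iteration converges uniformly. Gronwall's lemma gives uniqueness.

The limiting kernel vanishes at large $p_0$ by Eq. (4.8), so it is positive. In the vacuum, Eq. (4.7) is a two-dimensional convolution of rotation-invariant functions, so every iterate depends only on $p^2$. *At $\mu=0$, the self-consistent flow has exactly one bounded non-negative solution $\Sigma_k$ on $0\le k\le\Lambda$. It obeys Eq. (4.5) at every temperature and is Lorentz invariant in the vacuum.*

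Finally we quantify the degeneracy seen in [1], for $T>0$ and whenever Eq. (4.5) holds. The function $\rho_a^\epsilon=\pi^{-1}\mathrm{Im}\,\Gamma_a^{-1}(\omega+i\epsilon,\vec p)$ is the spectral function smeared with a Lorentzian of width $\epsilon$. Eqs. (3.2) and (4.5) give $|\Gamma_a^{-1}|\le1/(\epsilon|z|)$.

For the quark loop, $|\bar n'|\le1/4T$ bounds the total variation of $\alpha_F$ by

$$\frac1{2T}\int\frac{dq}{2\pi}\,\frac1{2E_1E_2}\le\frac1{8TM}.$$

The $q_\perp$-integral of this is at most $\Lambda/16\pi T$. Applying Eq. (3.2) to each term of Eq. (4.2) yields $|\Gamma_\sigma-\Gamma_\pi|\le2K\sigma_0^2|z|/\epsilon$, where

$$K=4|U_0''|+\frac{N_ch^4\Lambda}{\pi T}+\int_0^\Lambda dk\sum_{a=\sigma,\pi}\sum_{ij}\frac{U_{aij}^2}{\sigma_0^2}\,J_{ij}(0).$$

Multiplying by both propagators, we arrive at

$$|\rho^\epsilon_\sigma-\rho^\epsilon_\pi|\ \le\ \frac{2K\,\sigma_0^2}{\pi\,\epsilon^3\,|\omega+i\epsilon|}\qquad\text{for all }\omega\text{ and }\vec p. \tag{4.9}$$

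By Eq. (4.1), $K$ stays bounded as $\sigma_0\to0$, provided $\Delta$ and the derivatives of $U_k$ are controlled uniformly. Since $\sigma_0=c/m_{\pi,0}^2$, the splitting in the restored phase is at most quadratic in the explicit symmetry breaking. The bound holds for both kernels, (2.4) and (4.7).

## 5. Vector and Axial-Vector Spectral Functions and Sum Rules

Following [1], we introduce the $\rho$ and $a_1$ as gauge fields with coupling $g$, mass $m_V$ and quark coupling $h_V$, and omit them from the loops. We consider the polarizations transverse to $\vec p$, which do not mix with the pion. We set $\mu=0$, since at finite density and momentum the $\rho$ and $a_1$ mix anomalously [17].

In Eq. (2.3) we replace $\partial_\mu$ by $\partial_\mu+igV_\mu$. Each generator $\mathsf T$ rotates a pair of fields $(i,j)$, namely $(\pi,\pi)$ for the $\rho$ and $(\sigma,\pi)$ for the $a_1$. For polarization along the 1-axis, $\delta H=2gq_1V\mathsf T+g^2V^2$ on this pair.

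The second term gives a tadpole and the first gives the loop of Eq. (2.4) with a factor $8g^2q_1^2$. Integration by parts replaces $q_1^2$ by $\frac12\int_0^\infty d\lambda$ over a common mass shift, which turns $L_2$ into $L_1$. With $t_i=T\sum_{q_0}(q_0^2+E_i^2)^{-1}$, the integrated flow is

$$\Gamma_v(p)=m_V^2+\delta_v+p^2+\Pi_v(p)+\frac{g^2}{\pi^2}\int_0^\Lambda dk\,k^2\Big[\frac{t_i+t_j}2-L_1(p;E_i^2,E_j^2)\Big]. \tag{5.1}$$

The quark term $\Pi_v$ is Eq. (4.3) at $k=0$, with $h_V^2$ in the prefactor and

$$\kappa_\rho=2q_\perp^2,\qquad\kappa_{a_1}=2q_\perp^2+4m_\psi^2.$$

Both values lie below $4M^2$. Gauge invariance requires dropping a constant surface term common to the two channels. This leaves

$$\delta_\rho=0,\qquad\delta_{a_1}=g^2\sigma_0^2+16N_ch_V^2m_\psi^2\,\mathcal B(0),\qquad\mathcal B=\int_{|q_\perp|<\Lambda}\frac{d^2q_\perp}{(2\pi)^2}\,B.$$

At $p=0$ the bracket in Eq. (5.1) is the error of the trapezoidal rule for $\int_0^1dx/X$:

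$$\frac{t_i+t_j}2-L_1(0)=(E_i^2-E_j^2)^2\;T\sum_{q_0}\int_0^1dx\,\frac{x(1-x)}{X^3}\ \ge0. \tag{5.2}$$

It vanishes for the $\rho$, so $\Gamma_\rho(0)=m_V^2$ without any counterterm for the meson loop. The estimates of Sec. 4 give $\Gamma_v(0,\vec p)\ge m_V^2+\vec p^{\,2}$. Since $L_1$ is positive, *Eq. (4.5) holds for the transverse $\rho$ and $a_1$ at every temperature and momentum.*

We define $F$ by $\Gamma_{a_1}(0)=m_V^2+g^2F^2$. The $\vec p^{\,2}$-derivative of the pion equation (4.2) contains the same integral as Eq. (5.2), with $U_{\sigma\pi\pi}=(E_\sigma^2-E_\pi^2)/\sigma_0$. For the gauge-invariant coupling $h_V=g/2$, the tree, quark and meson terms match separately and give

$$F^2=\sigma_0^2\;\partial_{\vec p^{\,2}}\Gamma_\pi(0,\vec p)\big|_{\vec p=0}.$$

The chiral Ward identity between the axial mass splitting and the pion stiffness is thus satisfied exactly.

By the current-field identity, the current spectral functions are $\varrho_v=(m_V^4/g^2)\rho_v$. For $\vec p\ne0$ the loops in Eq. (5.1) have no atom at $s=0$, so $\int ds\,\rho_v/s=1/\Gamma_v(0,\vec p)$. Together with the normalization in Eq. (4.5), this yields

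$$\lim_{\vec p\to0}\int\frac{ds}s\,(\varrho_\rho-\varrho_{a_1})=\frac{m_V^2F^2}{m_V^2+g^2F^2},\qquad\int ds\,(\varrho_\rho-\varrho_{a_1})=0. \tag{5.3}$$

The second relation holds at each $\vec p$. These are the Weinberg sum rules in the transverse channel [18]. In the vacuum and for $h_V=g/2$, the right-hand side of the first is $f_\pi^2$, including $\pi$–$a_1$ mixing. The sum rules themselves are classical. What is new is that the truncated flow satisfies them at finite cutoff and all temperatures, with non-negative spectral functions.

For the degeneracy at $T>0$, Eq. (5.1) gives

$$\begin{aligned}\Gamma_{a_1}-\Gamma_\rho={}&g^2\sigma_0^2+16N_ch_V^2m_\psi^2\,\mathcal B(p)\\
&+\frac{g^2}{\pi^2}\int_0^\Lambda dk\,k^2\Big[\frac{t_\sigma-t_\pi}2-L_1(p;E_\sigma^2,E_\pi^2)+L_1(p;E_\pi^2,E_\pi^2)\Big].\end{aligned}$$

The quark term was bounded in Sec. 4. To bound the last two terms, we write the continuation of Eq. (3.3) as

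$$L_2=\int_0^\infty dt\,e^{izt}\,\frac{(1+2n_2)\sin E_1t\,\cos E_2t+(1+2n_1)\cos E_1t\,\sin E_2t}{2E_1E_2}.$$

For $E_1^2,E_2^2\ge\Delta$, the $E_1^2$-derivative of the fraction is at most a constant times $(1+E_1t)/(E_1^3E_2)$. The $t$-integral converges for $\epsilon>0$. The remaining integral in Eq. (3.4) is bounded uniformly in $\vec p$ by Hölder's inequality.

The bracket is therefore at most a constant times $|E_\sigma^2-E_\pi^2|=4\sigma_0^2|U_k''|$. Multiplying by the propagators as before, we obtain

$$|\rho^\epsilon_\rho-\rho^\epsilon_{a_1}|\ \le\ \frac{K_V(\epsilon)\,\sigma_0^2}{|\omega+i\epsilon|}. \tag{5.4}$$

The constant $K_V$ is independent of $\omega$ and $\vec p$, and it stays bounded as $\sigma_0\to0$ under the same conditions as $K$.

## 6. Summary

A decaying covariant regulator added to the action cannot be causal for all curvature masses. Proper-time flows avoid this obstruction, and their meson loops are both finite and positive exactly for $1<\gamma\le3/2$.

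In the quark-meson model this gives non-negative, normalized spectral functions that are Lorentz invariant in the vacuum and consistent with the effective potential. The only possible failure is a static instability at finite density. At $\mu=0$ the same properties hold for the unique solution of a self-consistent flow, so the absence of complex poles is proved for this truncation. The transverse $\rho$ and $a_1$ satisfy the Weinberg sum rules, and Eqs. (4.9) and (5.4) turn the degeneracy observed in [1] into estimates valid at all energies and momenta.

These statements concern truncated flows at finite cutoff, with pointlike vertices, and regularity of the LPA potential is assumed. They do not cover the momentum-dependent vertices and dressed quarks of [9]. Self-consistency at finite density, the longitudinal channels and vector-meson loops remain open, as does a numerical comparison with [1].
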